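# The Lossy Tiling Problem Is Decidable Exactly in Dimension One

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2014, Blumensath, Carton and Colcombet introduced asymptotic monadic second-order logic, and showed that satisfiability of its weak fragment is equivalent to the *lossy tiling problem*. They left the decidability of this problem open, even in dimension one. It has since been solved in the case where the order of the rows is irrelevant.

We settle the problem in every dimension. It is decidable in dimension one and undecidable from dimension two on. We also classify the quantifier prefixes of the logic: satisfiability is decidable exactly when the number quantifiers avoid the pattern ∀∃∀∃. In particular, the weak logic is undecidable.

The algorithm is short. It regards a tiling system as a non-deterministic loop and computes an exact summary of that loop, in a way that resembles the method by which Ben-Amram and Hamilton obtain tight bounds for loop programs.

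## 1. Introduction

Many questions about automata ask whether a task can be carried out *at every scale*. Can a network route arbitrarily many tokens? Can an infinite word meet a requirement for every numerical threshold? Each single scale is a finite-state problem, so a negative answer can usually be found by search. The difficulty is to certify a positive answer.

Blumensath, Carton and Colcombet [BCC14] isolated a basic question of this kind while studying asymptotic monadic second-order logic (AMSO). Its simplest form is the following.

> Given regular languages $K$ and $L$, where $K$ is closed under deleting letters, are there rectangular pictures of every height whose columns are in $K$ and whose rows are in $L$?

They proved that a multi-dimensional version is equivalent to satisfiability of weak AMSO, and left both versions open. Blumensath, Colcombet and Parys [BCP16] decided the question above when $K$ is also closed under permuting letters. That case is inter-reducible with the sequential flow problem, whose complexity is now known [CFO21, GMT25]. To our knowledge, neither the general one-dimensional problem nor the multi-dimensional one has been settled before. This paper settles both.

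### 1.1. Tiling systems

A *picture* is a non-empty rectangular array over a finite alphabet $\Gamma$. An *$m$-band* consists of $m$ of its rows, in their original order but not necessarily adjacent, read as a word over $\Gamma^m$.

A *lossy tiling system of dimension $m$* is a pair of regular languages $K\subseteq\Gamma^*$ and $L\subseteq(\Gamma^m)^*$, where $K$ is closed under deleting letters. A *solution* is a picture whose columns all lie in $K$ and whose $m$-bands all lie in $L$. The *lossy tiling problem* asks whether there are solutions of every height. Deleting rows from a solution leaves a solution, so it is equivalent to ask for arbitrarily large heights.

**Example 1.1.** The Towers of Hanoi form a system of dimension one. Rows are disks, largest first, and columns are moments in time. The letter $pq$ says that a disk goes from peg $p$ to peg $q$. A row must describe a walk from the first peg to the third. A column may contain at most one letter $pq$ with $p\ne q$, and all letters after it must be $rr$, where $r$ is the remaining peg. Solutions of every height $h$ exist, but their width is at least $2^h-1$.

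### 1.2. The algorithm

In dimension one, a picture is a trace of a loop. Each iteration chooses a column and advances one automaton per row. We want to describe everything that this loop can do, for all heights at once.

A similar task is addressed by Ben-Amram and Hamilton [BH20], who summarize loops whose body is a non-deterministic choice of transitions. They map traces into a finite monoid and cover them by finitely many *well-typed regular expressions*. Union and composition are then handled directly, and iteration, which occurs only at idempotent types, is handled by a *generalization* rule. They prove separately that the result is realizable and that it covers all traces.

The obstacle here is that no finite monoid records the effect of a trace on unboundedly many rows. Our solution has three ingredients.

- We type a trace by its effect on the *first row only*. Each iterated sub-expression then defines an inner loop on the remaining rows.
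- Because rows can be deleted, an inner loop can do no more than an enclosing one. If its body also contains the body of the enclosing loop, the two have the same summary. This is our generalization rule, and a well-quasi-order ensures that it eventually applies.
- The rule refers to a summary that is still being computed. This is sound because the summary is used on strictly fewer rows.

Section 2 states the results. Sections 3 and 4 give the algorithm, and Section 5 proves it correct. Section 6 treats higher dimensions and Section 7 treats the logic. Sections 8–10 discuss complexity, related work and further questions.

## 2. Preliminaries

### 2.1. Notation and terminology

A language is *lossy* if it is closed under deleting letters. The empty language is lossy. We use two classical facts.

- **Higman's lemma** [Hig52]. Finite sequences over a well-quasi-ordered set are well-quasi-ordered by embedding.
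- **Ideal decomposition** (see [ACBJ04]). A lossy language over a finite alphabet $A$ is a finite union of finite concatenations of *atoms*. An atom is $\{a,\varepsilon\}$ with $a\in A$, or $B^*$ with $B\subseteq A$. In particular, lossy languages are regular.

**Lemma 2.1.** In every infinite sequence $G_1,G_2,\dots$ of lossy languages over a finite alphabet, there are $i<j$ with $G_i\subseteq G_j$. In particular, no such sequence is strictly decreasing.

*Proof.* There are finitely many atoms, and each contains $\varepsilon$. Inserting atoms into a concatenation can therefore only enlarge its language. By Higman's lemma, concatenations of atoms are well-quasi-ordered by inclusion. A second application gives the same for their finite unions. ∎

### 2.2. Syntax and semantics of the logic

A *weighted word* is a finite or infinite word with a function $f$ from its positions to $\mathbb N$. AMSO extends monadic second-order logic over weighted $\omega$-words with quantifiers over *number variables*, which range over $\mathbb N$. In negation normal form, a number variable may occur only in unnegated atoms of the form

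- $f(x)\le r$, where $r$ is quantified existentially, or
- $f(x)>s$, where $s$ is quantified universally.

In *weak* AMSO, set quantifiers range over finite sets. A *number-prenex* sentence consists of a prefix of number quantifiers followed by a *matrix* without number quantifiers. The matrix is monotone: it stays true when an existential variable is raised or a universal one is lowered.

### 2.3. Statement of the main results

**Theorem 2.2.**

1. The lossy tiling problem is decidable in dimension one.
2. In every fixed dimension $m\ge2$ it is $\Pi^0_1$-complete, and hence undecidable.

**Theorem 2.3.** Fix a prefix $\pi\in\{\exists,\forall\}^*$. Satisfiability over weighted $\omega$-words of number-prenex AMSO sentences with prefix $\pi$ is decidable if and only if $\forall\exists\forall\exists$ is not a subsequence of $\pi$. Undecidability holds already for first-order matrices, and hence for weak AMSO.

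## 3. Reduction to Disjunctive Loops

Fix a finite monoid $M$. A *vector* is a finite sequence of elements of $M$, and $V$ is the set of all vectors. We regard subsets of $V$ as languages over the alphabet $M$. We write $a{:}v$ for the vector with first entry $a$ and remainder $v$. For vectors of equal length, $u\circ v$ is their entrywise product. For $G,H\subseteq V$ and $a\in M$, put

$$
\begin{aligned}
G\circ H&=\{u\circ v\mid u\in G,\ v\in H,\ |u|=|v|\},\\
G/a&=\{v\mid a{:}v\in G\},\\
\mathrm{Cl}(G)&=G\cup(G\circ G)\cup(G\circ G\circ G)\cup\cdots .
\end{aligned}
$$

We think of $G$ as the body of a disjunctive loop and of $\mathrm{Cl}(G)$ as its *summary*. Finally, $\mathrm{int}(Z)$ denotes the largest lossy subset of $Z\subseteq V$.

**Lemma 3.1.** If $G$ and $H$ are lossy, then so are $G\cup H$, $G\circ H$, $G/a$ and $\mathrm{Cl}(G)$, and $G/a\subseteq G$. The operations $\circ$, $/a$ and $\mathrm{int}$ are computable on regular languages given by automata.

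*Proof.* Deleting a coordinate commutes with the entrywise product, so $G\circ H$ is lossy. Arbitrary unions of lossy sets are lossy, which covers $\mathrm{Cl}(G)$. The claims about $G/a$ are immediate.

An automaton for $G\circ H$ guesses a factorization of each entry and runs the two given automata in parallel. The set $\mathrm{int}(Z)$ is the complement of the set of vectors having a subsequence outside $Z$, and that set is effectively regular. ∎

Thus the summary of a lossy loop is always regular. The task is to find an automaton for it.

**Theorem 3.2.** Given $M$ and an automaton for a lossy set $G\subseteq V$, one can compute an automaton for $\mathrm{Cl}(G)$.

*Proof of Theorem 2.2(1) from Theorem 3.2.* Compute a morphism $\mu:\Gamma^*\to M$ into a finite monoid, and $M_0\subseteq M$, with $L=\mu^{-1}(M_0)$. Let $G$ be the letter-by-letter image of $K$ under $\mu$. It is lossy and effectively regular.

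The vector of $\mu$-values of the rows of a picture is the entrywise product of the images of its columns. So a solution of height $h$ exists exactly when $\mathrm{Cl}(G)\cap M_0^*$ contains a vector of length $h$. It remains to test whether this regular language is infinite. ∎

## 4. Loop Analysis Algorithm

### 4.1. Separating the first row

A *trace* is a non-empty sequence $a_1,\dots,a_n$ of elements of $M$, to be read as the first entries of $n$ successive columns. Its *type* is the product $a_1\cdots a_n$.

We describe sets of traces by regular expressions built from letters by union, concatenation and Kleene plus. An expression is *well-typed* if, for each sub-expression, all the traces it generates have the same type. The type of an iterated sub-expression is then idempotent. As in [BH20], we use Bojańczyk's form of the factorization forest theorem.

**Theorem 4.1** ([Sim90, Boj09]). For every $a\in M$, the traces of type $a$ are generated by a well-typed regular expression $E_a$.

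These expressions can be found by search, since the required properties are decidable. Fix them. The *exact value* of an expression with respect to $G$ is defined by

$$
\begin{aligned}
\mathrm{val}_G(a)&=G/a, &
\mathrm{val}_G(F\cup F')&=\mathrm{val}_G(F)\cup\mathrm{val}_G(F'),\\
\mathrm{val}_G(F^+)&=\mathrm{Cl}(\mathrm{val}_G(F)), &
\mathrm{val}_G(FF')&=\mathrm{val}_G(F)\circ\mathrm{val}_G(F').
\end{aligned}
$$

**Lemma 4.2.** Let $G$ be lossy.

1. $\mathrm{Cl}(G)=(G\cap\{\varepsilon\})\cup\bigcup_{a\in M}a{:}\mathrm{val}_G(E_a)$.
2. For every sub-expression $F$ of any $E_a$, the set $\mathrm{val}_G(F)$ is lossy and $\mathrm{Cl}(\mathrm{val}_G(F))\subseteq\mathrm{Cl}(G)$.

*Proof.* Since $\circ$ distributes over unions, structural induction gives

$$
\mathrm{val}_G(F)=\bigcup\,(G/a_1)\circ\cdots\circ(G/a_n),
$$

where the union ranges over the traces $a_1,\dots,a_n$ generated by $F$. A vector $a{:}v$ is in $\mathrm{Cl}(G)$ exactly when $v\in(G/a_1)\circ\cdots\circ(G/a_n)$ for some trace of type $a$. Also, $\varepsilon\in\mathrm{Cl}(G)$ exactly when $\varepsilon\in G$. This proves (1).

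For (2), lossiness follows from Lemma 3.1. If $F$ has type $b$, then

$$
\mathrm{val}_G(F)\subseteq\mathrm{Cl}(G)/b\subseteq\mathrm{Cl}(G),
$$

and $\mathrm{Cl}(G)$ is closed under $\circ$. ∎

### 4.2. Handling iteration

Lemma 4.2(1) expresses one summary through finitely many others. The algorithm follows this recursion. It carries a list $\mathcal S$ of pairs $(H,Y)$ of lossy sets, where $H$ is the body of an enclosing loop and $Y$ is the current candidate for its summary.

**Algorithm** $\mathrm{Solve}(G,\mathcal S)$.

1. *Generalization.* If some pair $(H,Y)$ in $\mathcal S$ has $H\subseteq G$, return $Y$ for the first such pair.
2. Set $X:=V$.
3. Repeat the following *round*.
   - (a) *Composition.* Let $\mathcal S'$ be $\mathcal S$ extended by $(G,X)$. Compute a set $\langle F\rangle$ for each sub-expression $F$ of each $E_a$, bottom-up:
$$
\begin{aligned}
\langle a\rangle&=G/a, & \langle F\cup F'\rangle&=\langle F\rangle\cup\langle F'\rangle,\\
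\langle F^+\rangle&=\mathrm{Solve}(\langle F\rangle,\mathcal S'), & \langle FF'\rangle&=\langle F\rangle\circ\langle F'\rangle .
\end{aligned}
$$
   - (b) Set $Z:=(G\cap\{\varepsilon\})\cup\bigcup_{a\in M}a{:}\langle E_a\rangle$.
   - (c) If $X\subseteq Z$, return $X$. Otherwise set $X:=\mathrm{int}(X\cap Z)$.

The initial call has an empty list. By Lemma 3.1, every step is effective, and all arguments, candidates and returned sets are lossy.

**Example 4.3.** Let $M=\{0,1\}$ with the operation $\max$. We may take $E_0=0^+$ and $E_1=F^+\cup F^+0^+$, where $F=1\cup0^+1$.

Let $G$ consist of the vectors with at most one $1$. No bounded number of products yields its summary. Here $G/0=G$, so the call for $0^+$ returns the candidate $V$ by generalization. Next, $\langle F\rangle=V\supseteq G$, so the call for $F^+$ also returns $V$. Hence $Z=V$, and the algorithm returns $V$ after one round.

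If instead $G=0^*$, the first round gives $Z=\{\varepsilon\}\cup 0{:}V$. The candidate shrinks to $\mathrm{int}(Z)=0^*$, which the second round confirms.

## 5. Correctness Proofs

**Overview of the proof.** We first prove termination. We then show that every vector in the result is realized by the loop, and that the result covers everything the loop can do. An inner call may work under false assumptions about enclosing loops, so each direction needs its own invariant.

**Lemma 5.1.** Every call to $\mathrm{Solve}$ terminates.

*Proof.* Suppose a call does not terminate. It gets past Step 1. Each completed round strictly decreases the lossy set $X$, so by Lemma 2.1 only finitely many rounds are completed. A round makes finitely many recursive calls, and hence one of these does not terminate.

Repeating this argument gives an infinite chain of nested calls with first arguments $G_1,G_2,\dots$, all of which get past Step 1. For $i<j$, the list of the $j$th call has a pair with first component $G_i$. Hence $G_i\not\subseteq G_j$, contradicting Lemma 2.1. ∎

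We may therefore argue by induction on the finite tree of calls.

### 5.1. Lower-bound correctness

Call a pair $(H,Y)$ *$n$-realizable* if every vector in $Y$ of length at most $n$ lies in $\mathrm{Cl}(H)$.

**Lemma 5.2.** Let $n\ge0$, and let $R$ be the result of $\mathrm{Solve}(G,\mathcal S)$. If all pairs in $\mathcal S$ are $n$-realizable, then so is $(G,R)$.

*Proof.* We use induction on the tree of calls, for all $n$ at once. If the call returns $Y$ in Step 1, the claim follows from $\mathrm{Cl}(H)\subseteq\mathrm{Cl}(G)$.

Otherwise consider the last round, in which $R=X\subseteq Z$. We show that $(G,X)$ is $k$-realizable for $k=0,\dots,n$, by a second induction. For $k=0$, if $\varepsilon\in X$, then $\varepsilon\in Z$ and so $\varepsilon\in G$.

Suppose that $(G,X)$ is $k$-realizable, where $k<n$. Then all pairs in $\mathcal S'$ are $k$-realizable. By the outer induction, $(\langle F\rangle,\langle F^+\rangle)$ is $k$-realizable for every iterated sub-expression $F^+$. Union, $\circ$ and $\mathrm{Cl}$ are monotone and act on each length separately. Structural induction therefore shows, for every sub-expression $F$, that all vectors of length at most $k$ in $\langle F\rangle$ lie in $\mathrm{val}_G(F)$.

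By Lemma 4.2(1), all vectors of length at most $k+1$ in $Z$ lie in $\mathrm{Cl}(G)$. Since $X\subseteq Z$, the pair $(G,X)$ is $(k+1)$-realizable. ∎

### 5.2. Upper-bound correctness

The argument of an inner call may overestimate the true inner loop. The following invariant keeps track of the true one.

**Lemma 5.3.** Let $D\subseteq G$ be lossy, and suppose that $\mathrm{Cl}(D)\subseteq Y$ for every pair $(H,Y)$ in $\mathcal S$. Then the result of $\mathrm{Solve}(G,\mathcal S)$ contains $\mathrm{Cl}(D)$.

*Proof.* We use induction on the tree of calls, for all $D$ at once. A return in Step 1 satisfies the claim by assumption. Otherwise we show that $\mathrm{Cl}(D)\subseteq X$ at the start of every round. This holds for the first round.

Suppose it holds at the start of some round. We claim that $\mathrm{val}_D(F)\subseteq\langle F\rangle$ for every sub-expression $F$. The cases of letters, union and concatenation follow by monotonicity. For $F^+$, put $D'=\mathrm{val}_D(F)$, so that $D'\subseteq\langle F\rangle$. By Lemma 4.2(2), $D'$ is lossy and $\mathrm{Cl}(D')\subseteq\mathrm{Cl}(D)$. Thus $\mathrm{Cl}(D')$ is contained in the second component of every pair in $\mathcal S'$. The induction hypothesis for the recursive call gives

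$$
\mathrm{val}_D(F^+)=\mathrm{Cl}(D')\subseteq\langle F^+\rangle,
$$

which proves the claim.

Lemma 4.2(1) now yields $\mathrm{Cl}(D)\subseteq Z$. As $\mathrm{Cl}(D)$ is lossy, it is contained in $\mathrm{int}(X\cap Z)$. ∎

*Proof of Theorem 3.2.* Run $\mathrm{Solve}$ on $G$ with the empty list. It terminates by Lemma 5.1. Its result is contained in $\mathrm{Cl}(G)$ by Lemma 5.2, applied for every $n$. It contains $\mathrm{Cl}(G)$ by Lemma 5.3 with $D=G$. ∎

## 6. Undecidability in Dimension Two

An instance of the *domino problem* is a finite set $T$ of tiles with horizontal and vertical compatibility relations. Whether $T$ tiles the plane is $\Pi^0_1$-complete [Ber66]. By compactness, $T$ tiles the plane exactly when it tiles every finite square.

A lossy system cannot tell whether two rows are adjacent, so it cannot check a tiling directly. Instead we force a solution to run through many ways of cutting the rows into intervals, and to give a tiling for each. Two rows together can recognize when they lie in adjacent intervals.

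### 6.1. Books

Let $\Sigma=T\cup\{\mathsf{lo},\mathsf{hi},\bullet\}$. A *book* is a finite weighted word of the shape

$$
\bigl(\mathsf{lo}\ \mathsf{hi}\ (\bullet\,T^+)^+\bigr)^+ .
$$

The outer factors are its *pages*. The weights of the first two positions of a page $P$ are $\mathrm{lo}(P)$ and $\mathrm{hi}(P)$. The factors $\bullet\,T^+$ are *lines*, and each consists of a *marker* followed by *cells*.

For pages $P\le Q$, write $P\leadsto_jQ$ if $\mathrm{hi}(R)>j$ for every page $R$ with $P<R\le Q$. A cell is *$i$-current* if all earlier cells in its line have weight $<i$, and either it has weight $>i$ or it is the last cell of the line.

Let $\psi(i,j)$ say that the word is a book and that the following hold for all pages $P$ and $Q$.

- **(C1)** The first page has $\mathrm{hi}\le i$, and every page has a marker of weight $i$.
- **(C2)** If $\mathrm{hi}(P)<i$, there is a page $P'>P$ with $\mathrm{lo}(P')\le i$ and $\mathrm{hi}(P')\le j$, such that $\mathrm{hi}(R)\ge j$ whenever $P<R\le P'$.
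- **(C3)** If $\mathrm{lo}(P)<i$, $\mathrm{hi}(P)>j$ and $P\leadsto_jQ$, then every cell of $Q$ has weight $\le i$ or $\ge j$.
- **(C4)** If $\mathrm{lo}(P)<i<\mathrm{hi}(P)<j$ and $P\leadsto_jQ$, then an $i$-current cell and a $j$-current cell in the same line of $Q$ carry horizontally compatible tiles, in that order.
- **(C5)** Two $i$-current cells in consecutive lines of a page carry vertically compatible tiles, in that order.

The shape of a book is determined by its first letter, last letter and adjacent pairs of letters, so $\psi$ is first-order. Strict comparisons of weights occur only in hypotheses, and weak ones only in conclusions. Hence $\psi$ is *positive*: in negation normal form, weights occur only in the unnegated atoms

$$
f(x)\ge i,\qquad f(x)\le i,\qquad f(x)\ge j,\qquad f(x)\le j.
$$

For $h\ge2$, call a book *$h$-good* if it satisfies $\psi(i,j)$ for all $1\le i<j\le h$.

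**Lemma 6.1.** If $T$ tiles the plane, there is an $h$-good book for every $h\ge2$.

*Proof.* Fix a tiling $\theta$. Take one page for each set $S\subseteq\{1,\dots,h\}$, in increasing order of $\sum_{d\in S}2^{h-d}$. Write $S_P$ for the set of page $P$.

Let $S_P=\{d_1<\dots<d_k\}$. Put $\mathrm{hi}(P)=d_k$ and $\mathrm{lo}(P)=d_{k-1}$, using $0$ for an element that does not exist. The page has $h$ lines. Line $t$ has a marker of weight $t$ and $k+1$ cells, with weights $d_1,\dots,d_k,h+1$ and tiles $\theta(1,t),\dots,\theta(k+1,t)$.

For $i\le h$, an $i$-current cell of $P$ has index $1+|S_P\cap[1,i-1]|$ in its line. This gives (C5), and (C1) is clear.

For (C2), let $P'$ be the page of $S_P\cup\{j\}$. Then $\mathrm{lo}(P')=\mathrm{hi}(P)<i$ and $\mathrm{hi}(P')=j$. The pages strictly between $P$ and $P'$ have sets $S_P\cup U$ with $\emptyset\ne U\subseteq[j+1,h]$, as required.

The pages follow a binary counter, so the set of a page $R$ agrees with that of its predecessor below $\mathrm{hi}(R)$. Consequently, $P\leadsto_jQ$ implies $S_P\cap[1,j]=S_Q\cap[1,j]$. Under the hypotheses of (C3), this gives $S_Q\cap[i,j]=\emptyset$, and the conclusion follows. Under those of (C4), it gives $S_Q\cap[i,j]=\{\mathrm{hi}(P)\}$. The $j$-current cell then immediately follows the $i$-current cell. ∎

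**Lemma 6.2.** Let $n\ge1$ and $h=5n+1$. If there is an $h$-good book, then $T$ tiles the $n\times n$ square.

*Proof.* Let $P_0$ be the first page. By (C1), $\mathrm{hi}(P_0)\le1$. For $c=1,\dots,n$, apply (C2) to $P_{c-1}$ with $(i,j)=(5c-3,\,5c+1)$. This gives a page $P_c>P_{c-1}$ with

$$
\mathrm{lo}(P_c)\le5c-3,\qquad \mathrm{hi}(P_c)=5c+1,
$$

and with $\mathrm{hi}(R)\ge5c+1$ whenever $P_{c-1}<R\le P_c$. Put $Q=P_n$. Then $P_c\leadsto_jQ$ for all $j\le5c+5$.

Let $b_c=5c-1$. Condition (C3), for $P_c$ and the pair $(b_c-1,b_c+1)$, shows that no cell of $Q$ has weight $b_c$. Each line of $Q$ therefore has exactly one $b_c$-current cell: the first cell of weight $>b_c$, or the last cell if there is no such cell.

By (C1), $Q$ has at least $h-1\ge n$ lines. For $1\le c,t\le n$, let $\theta(c,t)$ be the tile of the $b_c$-current cell in line $t$ of $Q$. Condition (C5) gives vertical compatibility. For $c<n$ we have

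$$
\mathrm{lo}(P_c)<b_c<\mathrm{hi}(P_c)<b_{c+1}
\qquad\text{and}\qquad
P_c\leadsto_{b_{c+1}}Q,
$$

so (C4) gives horizontal compatibility. ∎

### 6.2. From books to pictures

*Proof of Theorem 2.2(2).* Let $\Gamma=\Sigma\times\{>,=,<\}$ and

$$
K_\Sigma=\bigcup_{a\in\Sigma}(a,>)^*\,\{(a,=),\varepsilon\}\,(a,<)^* .
$$

This language is lossy. We read an entry in row $i$ as giving the letter of a position and the comparison of its weight with $i$. Let $L$ be the set of 2-bands satisfying $\psi$, where letters and comparisons with $i$ are read from the upper row, and comparisons with $j$ from the lower row. It is first-order definable, hence effectively regular.

An $h$-good book directly gives a solution of height $h$. Conversely, take a solution of height $h\ge2$, and give weight $k+1$ to each column that has exactly $k$ entries marked $>$. If its entry in row $i$ is $>$ or $=$, then $k+1\ge i$. If that entry is $<$ or $=$, then $k+1\le i$. So every weak comparison asserted by the picture is true of these weights. By positivity, the resulting book is $h$-good.

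By Lemmas 6.1 and 6.2, the system $(K_\Sigma,L)$ has solutions of every height exactly when $T$ tiles the plane. For dimension $m>2$, use the $m$-bands all of whose 2-bands lie in $L$. This leaves the solutions of height at least $m$ unchanged.

Finally, in any system the solutions of a given height $h$ form an effectively regular language over $\Gamma^h$. The problem is therefore in $\Pi^0_1$. ∎

A graph is *automatic* if its vertices form a regular language and its edges are recognized by a finite automaton reading two words synchronously.

**Corollary 6.3.** It is undecidable whether an automatic graph has arbitrarily large finite cliques.

*Proof.* For $u,v\in\Gamma^+$, write $u\to v$ if the picture with rows $u,v$ is a solution of $(K_\Sigma,L)$. This relation is automatic. It is irreflexive, because (C1) puts an entry $=$ in $u$, and no column has two such entries.

A word of length at least two is in $K_\Sigma$ exactly when all its subsequences of length two are. So solutions of height $h\ge2$ are exactly the sequences $u_1,\dots,u_h$ with $u_i\to u_j$ for all $i<j$. Such a sequence is a clique in the symmetric closure of $\to$. Conversely, every clique of size $2^h$ contains such a sequence, since a tournament of that size has a transitive subtournament of size $h$. ∎

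## 7. Satisfiability of the Logic

We now prove Theorem 2.3. We give direct reductions, because we need to control the quantifier prefix.

### 7.1. The undecidable prefixes

Let $\chi(s,r,s',r')$ be obtained from the positive form of $\psi$ by replacing

$$
f(x)\ge i,\quad f(x)\le i,\quad f(x)\ge j,\quad f(x)\le j
$$

respectively by

$$
f(x)>s,\quad f(x)\le r,\quad f(x)>s',\quad f(x)\le r'.
$$

Add a separator letter $\#$. Let $\varphi(s,r,s',r')$ say that there are infinitely many separators, and that all but finitely many of the segments between consecutive separators satisfy $\chi$. Then

$$
\Phi=\forall s\,\exists r\,\forall s'\,\exists r'\ \varphi
$$

is an AMSO sentence with a first-order matrix.

**Lemma 7.1.** $\Phi$ is satisfiable if and only if $T$ tiles the plane.

*Proof.* Suppose that $T$ tiles the plane. Take $u_2\#u_3\#\cdots$, where $u_h$ is an $h$-good book. Given $s$, choose $r=s+1$. Given $s'$, choose $r'=\max(r,s')+1$. Every $u_h$ with $h\ge r'$ satisfies $\psi(r,r')$, and hence $\chi(s,r,s',r')$ by positivity.

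Conversely, take a model of $\Phi$. Let $\rho(s)$ and $\rho'(s,s')$ be witnesses for $r$ and $r'$. Choose $n_0<n_1<\cdots$ so that, for all $j\ge1$,

$$
n_j\ge\rho(n_{j-1})\qquad\text{and}\qquad n_j\ge\rho'(n_{i-1},n_{j-1})\quad\text{for }1\le i<j.
$$

By monotonicity, $\varphi(n_{i-1},n_i,n_{j-1},n_j)$ holds whenever $1\le i<j$.

Let $g(x)$ be the least $i$ with $f(x)\le n_i$. For $i\ge1$, we have $g(x)\ge i$ exactly when $f(x)>n_{i-1}$, and $g(x)\le i$ exactly when $f(x)\le n_i$. For each $h$, every sufficiently late segment is therefore an $h$-good book under the weights $g$. Lemma 6.2 completes the proof. ∎

Adding unused variables extends this to every prefix having $\forall\exists\forall\exists$ as a subsequence.

### 7.2. The decidable prefixes

Every other prefix lies in $\exists^*\forall^*\exists^*\forall^*$. By monotonicity, adjacent quantifiers of the same kind can be merged by identifying their variables. It suffices to consider

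$$
\Phi=\exists t\,\forall s\,\exists r\,\forall z\ \varphi(t,s,r,z)
$$

over an arbitrary alphabet $\Sigma$.

For $t\le s\le r\le z$, the *zone* of a position is the number of these four thresholds that its weight exceeds. The matrix says that the word, labelled with its zones, belongs to an effectively $\omega$-regular language $\Lambda$ over $\Sigma\times\{0,\dots,4\}$. Changing zones from $3$ to $4$ preserves membership in $\Lambda$, since it only makes atoms $f(x)>z$ true.

By Büchi's construction [Büc62], we can compute a morphism $\eta$ into a finite monoid with the following property. For non-empty words $u_1,u_2,\dots$, whether $u_1u_2\cdots\in\Lambda$ depends only on the sequence $\eta(u_1),\eta(u_2),\dots$. Write $[\beta]$ for the set of non-empty words with image $\beta$. Call a tuple $(\alpha,\beta_1,\dots,\beta_5)$ *accepting* if $[\alpha]$ contains a word using only zones $0$ and $1$, and

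$$
[\alpha]\,[\beta_1]^*\,[\beta_2]\,[\beta_3]^*\,[\beta_4]\,[\beta_5]^\omega\subseteq\Lambda .
$$

There are finitely many tuples, and being accepting is decidable.

A *block of height $h$* is a non-empty finite weighted word $B$ with weights in $[0,3h+4]$. Let $B(s,r,z)$ be the image under $\eta$ of its zone labelling for the thresholds $0,s,r,z$. For $1\le i\le h$, the *$i$th signature* of $B$ consists of these five values, in order:

1. $B(3h+4,\,3h+4,\,3h+4)$
2. $B(3h+2,\,3h+3,\,3h+4)$
3. $B(3i-1,\,3i,\,3h+4)$
4. $B(3i-1,\,3i,\,3h+2)$
5. $B(3i-1,\,3i,\,3h+1)$

**Lemma 7.2.** $\Phi$ is satisfiable if and only if there is an accepting tuple $(\alpha,\bar\beta)$ such that, for every $h\ge1$, some block of height $h$ has all its signatures equal to $\bar\beta$.

*Proof.* Suppose that we have such a tuple and blocks $B_1,B_2,\dots$. Choose a word in $[\alpha]$ with zones $0$ and $1$, and use its zones as weights to obtain a weighted word $A$. We claim that $AB_1B_2\cdots$ is a model, with $t=0$.

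By monotonicity, it is enough to check $\varphi(0,3i-1,3i,3l+2)$ for all $l\ge i\ge2$. Under these thresholds:

- $A$ has image $\alpha$;
- $B_h$ has image $\beta_1$ for $h\le i-2$;
- $B_{i-1}$ has image $\beta_2$;
- $B_h$ has image $\beta_3$ for $i\le h<l$;
- $B_l$ has image $\beta_4$;
- for $h>l$, the labelling of $B_h$ arises from a word in $[\beta_5]$ by changing some zones from $3$ to $4$, because $3l+2\le3h+1$.

The whole labelling is therefore in $\Lambda$.

Conversely, let $(w,f)$ be a model with witness $t$. Choose an infinite set $N$ of integers greater than $t$ such that, for all $a<b$ in $N$,

- (i) every position before $a$ has weight at most $b$, and
- (ii) $\varphi(t,a,b,z)$ holds for all $z$.

Take five distinct elements $s,r,z,c,d$ of $N$, with $s<r<z$ and $c<d$. Consider the image under $\eta$ of the factor $w[c,d)$, labelled by the thresholds $t,s,r,z$. By Ramsey's theorem, we may thin out $N$ so that this image depends only on the relative order of the five elements. Name five of these images as follows.

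| Image | Order |
|---|---|
| $\beta_1$ | $c<d<s<r<z$ |
| $\beta_2$ | $c<s<r<d<z$ |
| $\beta_3$ | $s<r<c<d<z$ |
| $\beta_4$ | $s<r<c<z<d$ |
| $\beta_5$ | $s<r<z<c<d$ |

Let $c_0=\min N$, and let $\alpha$ be the image of $w[0,c_0)$ for thresholds $s<r<z$ in $N\setminus\{c_0\}$. By (i), this labelling uses only zones $0$ and $1$ and does not depend on $s,r,z$.

Given $p,q\ge0$, choose elements of $N$ with

$$
c_0<\dots<c_p<s<r<c_{p+1}<\dots<c_{p+q+1}<z<c_{p+q+2}<\cdots .
$$

Cutting $w$ at the points $c_k$ gives the following images: $\alpha$, then $p$ copies of $\beta_1$, then $\beta_2$, then $q$ copies of $\beta_3$, then $\beta_4$, then $\beta_5$ forever. By (ii), this labelled word is in $\Lambda$. Hence the tuple is accepting.

To obtain a block of height $h$, choose in $N$

$$
s_1<r_1<\dots<s_h<r_h<z_0<c<s_{h+1}<r_{h+1}<d .
$$

Take the factor $w[c,d)$ and change its weights as follows.

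| Old weight | New weight |
|---|---|
| $\le t$ | $0$ |
| in $(t,s_1]$ | $1$ |
| in $(s_i,r_i]$, for $i\le h+1$ | $3i$ |
| in $(r_i,s_{i+1}]$, for $i<h$ | $3i+1$ |
| in $(r_h,z_0]$ | $3h+1$ |
| in $(z_0,s_{h+1}]$ | $3h+2$ |
| $>r_{h+1}$ | $3h+4$ |

Let $e_1<e_2<e_3$ be elements of $N$ above $d$. By (i), no old weight in the factor exceeds $e_1$. The five labellings in the $i$th signature are those given by the old thresholds

$$
(e_1,e_2,e_3),\quad(s_{h+1},r_{h+1},e_1),\quad(s_i,r_i,e_1),\quad(s_i,r_i,s_{h+1}),\quad(s_i,r_i,z_0).
$$

Their images are $\beta_1,\dots,\beta_5$, respectively. ∎

**Lemma 7.3.** For a given $\bar\beta$, the condition on blocks in Lemma 7.2 is an instance of the lossy tiling problem in dimension one.

*Proof.* Turn a position with letter $a$ and weight $d$ into a column of height $h$. Its $i$th entry is $a$ together with the tag below. The last column of the table lists the zones of the position in the five labellings of the $i$th signature.

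| Weight | Tag | Zones |
|---|---|---|
| $d=0$ | $\bot$ | $0,0,0,0,0$ |
| $0<d<3i$ | $<$ | $1,1,1,1,1$ |
| $d=3i$ | $=$ | $1,1,2,2,2$ |
| $3i<d\le3h+1$ | $>$ | $1,1,3,3,3$ |
| $d=3h+2$ | $\top_1$ | $1,1,3,3,4$ |
| $d=3h+3$ | $\top_2$ | $1,2,3,4,4$ |
| $d=3h+4$ | $\top_3$ | $1,3,3,4,4$ |

The columns that arise are exactly the words of length $h$ in the lossy language

$$
K=K_\Sigma\cup\bigcup_{a\in\Sigma,\ \kappa\in\{\bot,\top_1,\top_2,\top_3\}}(a,\kappa)^*,
$$

with $K_\Sigma$ defined as in Section 6.2. By the table, the $i$th signature is the image of row $i$ under a morphism into a finite monoid, and this morphism does not depend on $i$ or $h$. Let $L$ be the inverse image of $\bar\beta$. The required blocks exist exactly when $(K,L)$ has solutions of every height. ∎

To decide satisfiability, apply Theorem 2.2(1) once for each accepting tuple. This completes the proof of Theorem 2.3. ∎

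## 8. On Computational Complexity

In dimension one, the algorithm also finds the largest height of a solution when there is one, since it produces an automaton for $\mathrm{Cl}(G)\cap M_0^*$.

If a solution of height $h$ exists, then one of width at most $|M|^h$ exists: if two non-empty prefixes of a picture have the same vector of row values, the columns between their ends can be removed. Example 1.1 shows that exponential width can be necessary.

Our termination proof uses a well-quasi-order, and we do not obtain an elementary bound on the running time. The exact complexity in dimension one remains open.

## 9. Related Work

AMSO and lossy tiling systems are due to Blumensath, Carton and Colcombet [BCC14]. The closest earlier result is that of Blumensath, Colcombet and Parys [BCP16]. They decide the permutation-closed case in dimension one. From this they obtain decidability for sentences $\exists t\,\forall s\,\exists r\,\varphi$ in which $s$ and $r$ occur only together, as $s<f(x)\le r$. Theorem 2.3 removes that restriction, admits a further universal quantifier, and shows that no further alternation is possible.

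Colcombet, Fijalkow and Ohlmann [CFO21] studied the sequential flow problem in connection with population control, and proved it PSPACE-hard and decidable in exponential space. Gimbert, Mascle and Totzke [GMT25] gave a polynomial-space algorithm. In these works the tokens are unordered.

The related logic MSO+U is undecidable by a theorem of Bojańczyk, Parys and Toruńczyk [BPT16]. Their proof quantifies over infinite sets, whereas the sentence in Lemma 7.1 has no set quantifiers. Corollary 6.3 contrasts with the existence of an *infinite* clique in an automatic graph, which is decidable (see [Rub08]).

Our presentation follows Ben-Amram and Hamilton [BH20] in its use of well-typed expressions and in the division of the correctness proof. Their generalization rule inserts an iteration count into an idempotent abstract transition, and they need the factorization only once per loop. We use it again in every recursive call, and our rule reuses an enclosing summary. We rely on less of Theorem 4.1 than they do: the types give Lemma 4.2(2), but that inclusion could also be proved for untyped expressions.

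Two other ingredients are borrowed. Stopping a branch by comparison with an ancestor is standard for well-structured transition systems [FS01]. Evaluating a greatest fixed point under a list of assumptions is standard in local model checking [SW91]. A well-quasi-order does not by itself make summaries computable, as lossy counter machines show [May03]. Here the additional facts are that inner summaries lie within outer ones, and that each recursive call removes a row.

## 10. Conclusion and Further Work

We have located the boundary of decidability for lossy tiling and for number-prenex AMSO. Constraints on single rows admit computable exact summaries, while constraints on pairs of rows can express the domino problem. In the logic, the boundary lies between the prefixes $\exists\forall\exists\forall$ and $\forall\exists\forall\exists$.

Several questions remain.

- What is the complexity of the one-dimensional problem?
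- Is it decidable whether the least width of a solution grows polynomially with its height?
- Which band languages in dimension two retain decidability?
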